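# A square-root speed-up for Eulerian Extension with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eulerian Extension, which is equivalent to the Rural Postman Problem, asks for a minimum-weight multiset of arcs whose addition makes a directed multigraph Eulerian. Let $c$ be the number of components, $b$ the total imbalance, and $k$ the number of arcs in an optimal extension. For weights written in binary, the best known algorithms in these parameters have exponential factors $(bc^2)^{2c}$ and $4^k$. We reduce these to $(2b+2)^{c-1}$ and $2^{k+o(k)}$, and give a third algorithm with factor $23^c(1+b/c)^{2c}$. All three algorithms are deterministic and extend to undirected graphs.

## 1. Introduction

The input is a directed multigraph $G=(V,A)$ with $n$ vertices and $m$ arcs, and a weight function $\omega:V\times V\to\mathbb Q_{\ge0}\cup\{\infty\}$. For a multiset $E$ of arcs, let $\partial E(v)$ be the indegree of $v$ in $E$ minus its outdegree. Call $E$ an *Eulerian extension* if $\partial E=-\partial A$ and $G+E$ is weakly connected. The task is to find an extension of minimum weight, denoted OPT.

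We use the following parameters:

- $c$ is the number of weak components of $G$, counting isolated vertices.
- $b=\sum_v\max\{\partial A(v),0\}$ is the total imbalance.
- $c_0$ is the number of *balanced* components, those on which $\partial A$ vanishes.
- $k$ is the least number of arcs in an optimal extension.

The notation $O^*$ hides factors polynomial in the input length. The case $c=1$ is a single matching problem, so we assume $c\ge2$.

### Previous results

The main theorem of Sorge's thesis [1] (see also Sorge, van Bevern, Niedermeier and Weller [2]) solves the problem in time
$$O\big(4^{c\log(bc^2)}n^2(b^2+n\log n)+n^2m\big).$$
Its exponential factor is $(bc^2)^{2c}$. Dorn, Moser, Niedermeier and Weller [4] give an $O(4^kn^3)$ algorithm. Frederickson [5] gives an $O^*(n^{2c-2}/c!)$ algorithm. To my knowledge these remain the best parameterized bounds for arbitrary weights, even with randomization. Van Bevern, Fluschnik and Tsidulko [7] note that it is not obvious whether the algorithm of [2] can be adapted to undirected graphs with the same running time.

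More is known for polynomially bounded integer weights. There, Gutin, Wahlström and Yeo [6] give a randomized $O^*(2^c)$ algorithm. Its running time is polynomial in the numerical value of the weights, and hence exponential in their bit length. A recent preprint of Du [8] claims that bipartite Exact Matching is in P. If correct, this would give, through the matching formulation of [1, 3], a deterministic fixed-parameter algorithm for directed graphs with polynomially bounded weights. It does not address binary weights or undirected graphs, and we do not use it.

### New results

**Theorem 1.** *For arbitrary weights, a minimum-weight Eulerian extension can be found deterministically within each of the following bounds:*

* **(a)** $O\big(m+(2b+2)^{c-1}(n^3+b^3)\big)$ *arithmetic operations;*
* **(b)** $O^*\big(23^c(1+b/c)^{2c}\big)$ *time;*
* **(c)** $O^*\big(2^{p+O(\sqrt p\log p)}\big)$ *time, where $p=b+c_0\le k$.*

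*The same holds for undirected graphs, where $2b$ is the number of odd-degree vertices and the base $2b+2$ in (a) becomes $4b+2$.*

All numbers that occur have polynomial bit length. The table compares exponential factors for arbitrary weights.

| Setting | Previous | This paper |
|---|---|---|
| Parameters $b,c$ | $(bc^2)^{2c}$ [1, 2] | $(2b+2)^{c-1}$ |
| Parameters $b,c$, undirected | adaptation of [2] unclear [7] | $(4b+2)^{c-1}$ |
| $b=\Theta(c\log c)$ | $2^{\Theta(c\log c)}$ [1, 2, 4] | $2^{O(c\log\log c)}$ |
| Parameter $k$ | $4^k$ [4] | $2^{k+o(k)}$ |

For all $b\ge1$ and $c\ge2$ we have $(2b+2)^{c-1}<(bc^2)^c$. So the factor in (a) is less than the square root of the factor in [1].

**What is not proved.** I do not settle whether the problem with binary weights is fixed-parameter tractable in $c$ alone. I also do not improve the randomized bound of [6] for small weights. Section 7 shows that further progress would give new algorithms for Set Cover or for minimum-weight Exact Matching.

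**Ideas and credit.** The algorithm of [1] guesses both ends of every connecting path, and the order in which the path visits components. For (a), we guess only a forest of requests of the form "the path from this source must visit that component". One matching computation then chooses the other ends. The table of shortest walks through prescribed components comes from [6]. Our dynamic programs follow Bellman and Held–Karp [9]. The precomputation of small subtrees in (c) is inspired by the Steiner tree algorithm of Fuchs et al. [10].

## 2. Preliminaries

We use the fact that a minimum-weight perfect matching in a graph on $N$ vertices can be found with $O(N^3)$ operations [11]. Choices of infinite cost are treated as unavailable.

Let $d(u,v)$ be the shortest-path distance under $\omega$, with $d(v,v)=0$. Replacing an added arc by a shortest path with the same ends preserves balance and connectivity. We may therefore use $d$ as the weight function. It takes $O(n^3)$ operations to compute and satisfies the triangle inequality.

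Number the components $1,\dots,c$, and let $[v]$ denote the component of $v$. If $\partial A(v)>0$, place $\partial A(v)$ *source tokens* on $v$. If $\partial A(v)<0$, place $-\partial A(v)$ *sink tokens* on $v$. Component $i$ contains equally many tokens of each kind, say $b_i$, and $\sum_i b_i=b$. Where a vertex is expected, a token stands for the vertex that holds it.

A *routing* is a family of walks in the complete digraph on $V$, consisting of:

- $b$ *token walks*, one starting at each source token and one ending at each sink token;
- any number of closed walks.

Its *incidence graph* is the bipartite graph joining each walk to the components it meets. The routing is *connected* if this graph, which has a node for every component, is connected.

**Lemma 2.** *OPT is the minimum weight of a connected routing.*

*Proof.* The arc multiset $E$ of a routing satisfies $\partial E=-\partial A$. Conversely, by flow decomposition, every $E$ with $\partial E=-\partial A$ is the arc multiset of a routing.

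Each walk and each component is connected, and two walks with a common vertex meet a common component. Hence $G+E$ is connected exactly when the incidence graph is. ∎

For $J\subseteq\{1,\dots,c\}$, let $D(u,v,J)$ be the least weight of a walk from $u$ to $v$ that meets every component in $J$.

**Lemma 3** (cf. [6]). *All values $D(u,v,J)$ can be computed with $O(2^cn^3)$ operations.*

*Proof.* We have $D(u,v,\emptyset)=d(u,v)$. For $J\ne\emptyset$,
$$D(u,v,J)=\min_{z:\,[z]\in J}\big(D(u,z,J\setminus\{[z]\})+d(z,v)\big).$$
Each term on the right is the weight of an admissible walk. For the reverse inequality, split an optimal walk at the first vertex $z$ by which it has met all of $J$. ∎

Finally, $b+c_0\le k$. In any extension $E$, a vertex holding $j$ source tokens is the tail of at least $j$ added arcs. Every balanced component also contains the tail of an added arc, because $G+E$ is strongly connected and $c\ge2$. Balanced components hold no tokens, so no arc is counted twice.

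We describe how to compute optimal values. Solutions are recovered by storing the minimizing choices.

## 3. Proof of Theorem 1(c)

We prove (c) first, because (a) uses a special case of it.

### 3.1 A state graph

Within each component, pair the sink tokens with the source tokens arbitrarily. Call each pair a *link*. A link $\ell$ has a sink token $\ell^-$ and a source token $\ell^+$. With $\mathbf 1_v$ denoting the indicator vector of $v$,
$$-\partial A=\sum_\ell(\mathbf 1_{\ell^-}-\mathbf 1_{\ell^+}).\tag{1}$$

A *task* is a link or a component. A *state* is a triple $(X,u,v)$, where $X$ is a set of tasks and $u,v\in V$. Informally, we are tracing a closed route that began at $u$ and has reached $v$. The following moves leave $(X,u,v)$.

| Move | Condition | New state | Cost |
|---|---|---|---|
| step | $z\in V$ | $(X,u,z)$ | $d(v,z)$ |
| link | $\ell\notin X$ and $\ell^-$ lies on $v$ | $(X\cup\{\ell\},u,\ell^+)$ | 0 |
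| record | none | $(X\cup\{[v]\},u,v)$ | 0 |
| forget | $j\in X$ is a component | $(X\setminus\{j\},u,v)$ | 0 |
| restart | $u=v$ and $[z]\in X$ | $(X,z,z)$ | 0 |

A *run from component $i$* is a sequence of moves starting at some state $(\{i\},z,z)$ with $[z]=i$. A state is *final* if $u=v$ and $X$ contains all links and all balanced components.

An arc multiset $E$ *realizes* $(X,u,v)$ *from $i$* if both of the following hold.

- **(R1)** $\displaystyle\partial E=\mathbf 1_v-\mathbf 1_u+\sum_{\text{links }\ell\in X}(\mathbf 1_{\ell^-}-\mathbf 1_{\ell^+})$.
- **(R2)** One component of $G+E$ contains component $i$, the vertices $u$ and $v$, every component in $X$, and both ends of every link in $X$.

**Lemma 4.** *The last state of a run from $i$ is realized from $i$ by a multiset whose weight is the cost of the run. A multiset realizing a final state is an Eulerian extension.*

*Proof.* The empty multiset realizes the initial state. For a step, add the arc $(v,z)$, or nothing if $z=v$. For every other move, keep $E$ unchanged.

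A link move preserves (R1) because $\mathbf 1_{\ell^-}=\mathbf 1_{\ell^+}+(\mathbf 1_{\ell^-}-\mathbf 1_{\ell^+})$. It preserves (R2) because $\ell^-$ and $\ell^+$ lie in the same component of $G$. A restart preserves (R1) because $u=v$, and (R2) because $[z]\in X$. The other moves clearly preserve both conditions.

At a final state, (R1) and (1) give $\partial E=-\partial A$. Every component of $G$ is balanced or contains a link, so (R2) shows that $G+E$ is connected. ∎

### 3.2 Runs that trace an optimal solution

Suppose that OPT is finite, and fix an optimal connected routing. Join its token walks using the links: a walk ending at $\ell^-$ is followed by $\ell$, and then by the walk starting at $\ell^+$. This partitions the token walks and links into cyclic sequences. Call these sequences, as well as the closed walks of the routing, *circuits*. Links have weight zero, so the circuits have total weight OPT.

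The incidence graph of circuits and components is connected, since it arises from the incidence graph of the routing by identifying nodes. Fix a spanning tree $\mathcal T$ of it, rooted at component 1. Each circuit then has a parent component and possibly some child components.

Suppose that we are in a state $(X,u,u)$, that the parent of a circuit is in $X$, and that none of the circuit's links is in $X$. We can then *execute* the circuit: restart at one of its vertices in the parent component, and go round it once by step and link moves. This costs the weight of the circuit and ends in a state whose two vertices are equal. On the way we visit every child component of the circuit.

For a component $i$, consider the subtree of $\mathcal T$ rooted at $i$. Let $Y_i$ consist of the components in this subtree and the links on its circuits. Let $w_i$ be the total weight of these circuits.

For a task set $Y$ containing $i$, let $F(i,Y)$ be the least cost of a run from $i$ that uses only states with $X\subseteq Y$ and ends in a state $(Y,u,u)$. This is a shortest-path problem on $2^{|Y|}n^2$ states.

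**Lemma 5.** *For every component $i$, $F(i,Y_i)\le w_i$.*

*Proof.* Execute the circuits of the subtree from the top down, and record each child component when it is visited. The parent of every circuit is recorded before the circuit is executed. Every link lies on only one circuit, so all link moves are legal. ∎

**Corollary 6.** *If $b=0$, then OPT can be computed from the components and $d$ with $O(2^cn^3)$ operations.*

*Proof.* By Lemmas 4 and 5, $\mathrm{OPT}=F(1,\{1,\dots,c\})$. There are $2^cn^2$ states with $O(n)$ moves each. Since $\log(2^cn^2)=O(n)$, Dijkstra's algorithm with Fibonacci heaps gives the bound. ∎

### 3.3 Remembering few unbalanced components

The state graph already gives an $O^*(2^{b+c})$ algorithm. To replace $c$ by $c_0$, we show that only a few unbalanced components need to be remembered at any time.

Every unbalanced component contains a link. Hence $c\le p$, and there are at most $2p$ tasks. Put
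$$q=\lceil\sqrt p\,\rceil,\qquad r=1+\lfloor 2p/q\rfloor .$$
Compute $F(i,Y)$ for all $Y$ with $|Y|\le q$ and all components $i\in Y$. Let $Y^\circ$ be $Y$ without its unbalanced components. Add one more move:

> **call:** if $|Y|\le q$, $[v]\in Y$, and $X$ and $Y$ share no link, go from $(X,u,v)$ to $(X\cup Y^\circ,u,v)$ at cost $F([v],Y)$.

Lemma 4 still holds with this move. Indeed, let $E$ realize $(X,u,v)$. Let $E'$ have weight $F([v],Y)$ and realize some state $(Y,z,z)$ from $[v]$. Then $E+E'$ satisfies (R1) for the new state, because $X$ and $Y$ share no link. It satisfies (R2), because the two connected pieces given by (R2) both contain $v$.

The algorithm finds a cheapest run from component 1 to a final state, using only states with at most $r$ unbalanced components in $X$. By Lemma 4, its cost is at least OPT.

**Lemma 7.** *Some run of this kind costs at most OPT.*

*Proof.* Call component $i$ *large* if $i=1$ or $|Y_i|>q$. We maintain a set of *active* components, initially $\{1\}$. While this set is nonempty, choose an active component $i$ and execute its child circuits one after another. When one of these circuits first visits a child component $j$:

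- if $j$ is large, record it and make it active;
- otherwise, make a call with $Y=Y_j$.

When all child circuits of $i$ have been executed, make $i$ inactive, and forget it if it is unbalanced.

Every circuit is either executed once or lies in the subtree of exactly one call. So every link is added exactly once, and all moves are legal. Every balanced component enters $X$ and is never forgotten. The run therefore ends in a final state. By Lemma 5, a call costs at most the weight of the circuits it replaces, so the total cost is at most OPT.

It remains to bound the number of unbalanced components in $X$. They are all active. Consider the active components other than the one being processed. None is an ancestor of another, because the descendants of a component become active only after that component is chosen. Their sets $Y_j$ are therefore pairwise disjoint. Each of these sets contains more than $q$ of the at most $2p$ tasks. Hence at most $r$ components are active at any time. ∎

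There are at most $2^p(p+1)^rn^2$ allowed states. Each has at most $(2p+1)^q$ calls and polynomially many other moves. Computing the values $F(i,Y)$ takes time $O^*((2p+1)^q2^q)$. Since $q,r=O(\sqrt p)$, the total time is $O^*(2^{p+O(\sqrt p\log p)})$. This proves (c). ∎

## 4. Proof of Theorem 1(a)

A *request* is a pair $(s,i)$, where $s$ is a source token and $i\ne[s]$ is a component. A routing *satisfies* the request if the walk starting at $s$ meets component $i$. Let $H$ be the undirected multigraph on $\{1,\dots,c\}$ that has one edge between $[s]$ and $i$ for each request $(s,i)$.

Let $R$ be an acyclic set of edges of $H$. Let $\kappa(R)$ be its number of trees, counting isolated nodes. We associate two values with $R$.

**Token walks.** Put $J_s=\{i:(s,i)\in R\}$. Let $M(R)$ be the minimum cost of a perfect matching between source tokens and sink tokens, where matching $s$ to $t$ costs $D(s,t,J_s)$. Given the table $D$, this takes $O(b^3)$ operations.

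**Closed walks.** For each tree of $R$, take the union of the vertex sets of its components, and call this union a *class*. Let $G_R$ be a balanced multigraph on $V$ whose components are the classes. For example, take one directed cycle through each class that has at least two vertices. Let $Z(R)$ be the minimum weight of an Eulerian extension of $G_R$. If $\kappa(R)=1$, then $Z(R)=0$. Otherwise Corollary 6 computes it with $O(2^{\kappa(R)}n^3)$ operations.

**Lemma 8.** $\mathrm{OPT}=\min_R\big(M(R)+Z(R)\big)$.

*Proof.* Fix $R$. Let $E_1$ consist of the walks attaining $M(R)$, and let $E_2$ attain $Z(R)$. Then $\partial E_1=-\partial A$ and $\partial E_2=0$. All requests in $R$ are satisfied, so each class lies within one component of $G+E_1$. The arcs of $E_2$ connect the classes. Thus $E_1+E_2$ is an Eulerian extension of $G$, and $\mathrm{OPT}\le M(R)+Z(R)$.

Conversely, take an optimal connected routing. Let $E_1$ be the arcs of its token walks and $E_2$ the arcs of its closed walks. Let $R$ be a maximal acyclic subset of the requests that the routing satisfies. The token walks show that $M(R)\le d(E_1)$.

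For each source token $s$, the satisfied requests join $[s]$ to every other component met by the walk of $s$. Hence the classes of $R$ are exactly the components of $G+E_1$. Since $\partial E_2=0$ and $G+E_1+E_2$ is connected, $E_2$ is an Eulerian extension of $G_R$. Therefore $Z(R)\le d(E_2)$, and $M(R)+Z(R)\le\mathrm{OPT}$. ∎

Forests with many trees make $Z(R)$ expensive to compute, but there are few of them.

**Lemma 9.** $\sum_R2^{\kappa(R)-1}\le(2b+2)^{c-1}$.

*Proof.* Root each tree of $R$ at its smallest node. Label each node $i\ge2$ with its parent edge, or with the symbol $\circ$ if it is a root. The labelling determines $R$, and it uses $\circ$ exactly $\kappa(R)-1$ times. Give $\circ$ weight 2 and each edge weight 1. Summing over all labellings gives
$$\sum_R2^{\kappa(R)-1}\le\prod_{i=2}^c\big(2+\deg_H(i)\big).$$

Node $i$ is incident with $b-b_i$ requests of the form $(s,i)$. It is also incident with $(c-1)b_i$ requests whose source token lies in component $i$. Therefore
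$$\sum_{i=2}^c\deg_H(i)=(c-1)b+(c-2)\sum_{i=2}^cb_i\le2(c-1)b .$$
The $c-1$ factors of the product thus have average at most $2b+2$. The AM–GM inequality completes the proof. ∎

The algorithm first computes the table $D$. It then enumerates the labellings from the proof of Lemma 9, of which there are at most $(2b+2)^{c-1}$. It discards those that do not encode a forest and evaluates $M(R)+Z(R)$ for the rest. By Lemma 8, the smallest value is OPT. By Lemmas 3 and 9, the number of operations is
$$O\big(m+(2b+2)^{c-1}(n^3+b^3)\big).$$
This proves (a). ∎

## 5. Proof of Theorem 1(b)

When $b$ is much smaller than $c^2$, it is cheaper to remember the set of used tokens than to guess which token serves which component.

Consider pairs $(X,S)$, where $X$ is a set of components containing 1 and $S$ is a set of tokens. Start at $(\{1\},\emptyset)$. A transition from $(X,S)$ chooses a component $i\in X$ and a nonempty set $J$ of components outside $X$. It then does one of the following:

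1. Choose a vertex $v$, pay $D(v,v,J\cup\{i\})$, and go to $(X\cup J,S)$.
2. Choose a source token $s\notin S$ and a sink token $t\notin S$, pay $D(s,t,J\cup\{i\})$, and go to $(X\cup J,S\cup\{s,t\})$.

When $X$ contains all components, finish by paying for a minimum-weight perfect matching, under $d$, between the unused source tokens and the unused sink tokens.

**Lemma 10.** *The minimum total payment is OPT.*

*Proof.* Each transition pays for a walk. By induction, $G$ together with the walks chosen so far connects all components in $X$. The final matching supplies the remaining token walks. The result is a connected routing, so the payment is at least OPT.

Conversely, fix an optimal connected routing. As long as $X$ misses some component, some walk of the routing meets both a component $i\in X$ and a component outside $X$. Let $J$ be the set of all components outside $X$ that this walk meets, and take the corresponding transition. Its cost is at most the weight of the walk. Afterwards the walk meets only components in $X$, so it is never chosen again.

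At the end, the token walks that were not chosen pair up the unused tokens. By the triangle inequality, the final matching costs at most their weight. Closed walks that were not chosen have nonnegative weight. So the total payment is at most OPT. ∎

Every transition enlarges $X$. Hence the transition graph is acyclic, and $|S|\le2(c-1)$ throughout. By Vandermonde's identity, the number of possible sets $S$ is at most
$$\sum_{j=0}^{2c}\binom{2b}{j}\le\binom{2b+2c}{2c}\le\big(e(1+b/c)\big)^{2c}.$$
There are at most $3^c$ disjoint pairs $(X,J)$, and polynomially many choices for the rest of a transition. Since $3e^2<23$, dynamic programming takes time $O^*(23^c(1+b/c)^{2c})$. This proves (b). ∎

## 6. Undirected graphs

Now $G$ is undirected, $\omega$ is symmetric, and $G+E$ must be connected with all degrees even. Let $\partial E$ be the degree vector of $E$ modulo 2, and read all equations involving $\partial$ modulo 2.

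Place one token on each of the $2b$ odd-degree vertices. Every component holds an even number of tokens. A routing consists of $b$ walks pairing up the tokens, together with closed walks. Every multigraph decomposes into trails pairing its odd-degree vertices and closed trails. So Lemma 2 holds, and Lemma 3 is unchanged.

**Part (c).** Pair the tokens within each component to form links, and allow a link move in either direction. The token walks and the links are two perfect matchings on the tokens. Their union consists of alternating cycles, which we orient arbitrarily to obtain circuits. The proofs in Section 3 now apply as written.

To see that $p\le k$, count the ends of added edges. Each odd-degree vertex receives at least one. Each balanced component receives at least two, because every nontrivial cut of $G+E$ is nonempty and has even size. Hence $2k\ge2b+2c_0$.

**Part (a).** Allow a request $(s,i)$ for every token $s$. Define $M(R)$ by a perfect matching in the complete graph on the tokens, in which the pair $\{s,t\}$ costs $D(s,t,J_s\cup J_t)$. Lemma 8 holds with the same proof. In Lemma 9 there are now $2b$ requesting tokens instead of $b$, which gives $(4b+2)^{c-1}$.

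**Part (b).** Let transition 2 use any two unused tokens, and finish with a perfect matching in the complete graph on the unused tokens. The proof and the count of sets $S$ are unchanged.

This completes the proof of Theorem 1. ∎

## 7. What a further improvement would imply

**Proposition 11.** *Set Cover with universe $U$ reduces in polynomial time to Eulerian Extension with $b=0$ and $c=p=|U|+1$.*

*Proof.* Assume that the sets $S_j$ are nonempty and together cover $U$. Create a vertex $z$, isolated in $G$, and a vertex $(j,x)$ for each $x\in S_j$. For each element $x$, make the vertices $(j,x)$ into one balanced component.

For each $j$, fix a directed cycle through $z$ and the vertices $(j,x)$ with $x\in S_j$. Give its first arc weight 1 and its other arcs weight 0. All other pairs have infinite weight.

A balanced arc multiset of finite weight is a sum of these cycles. It connects $G$ exactly when the corresponding sets cover $U$. ∎

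So lowering the base 2 in (c), or in (a) at $b=0$, would improve the $O^*(2^{|U|})$ bound for Set Cover with sets of unrestricted size. Moreover, Koana and Kumabe [12, Theorem 1.1] show that Set Cover has an $O^*(2^{o(|U|)})$ algorithm if and only if FPT = W[1]. Thus (c) cannot be improved to $O^*(2^{o(p)})$ unless FPT = W[1].

The next proposition is a quantitative form of the connection with matching found in [1, 3]. Its colour-coding step also appears in [14].

**Proposition 12.** *Suppose that Eulerian Extension can be solved in time $O^*(f(c)(b+1)^{\alpha c})$ for a constant $\alpha\ge0$. Then, in a red–blue bipartite graph with $N$ vertices per side and nonnegative binary weights, a minimum-weight perfect matching with exactly $h\ge1$ red edges can be found in time $O^*(2^{O(h)}f(h+1)N^{\alpha h})$.*

*Proof.* Let $L$ exceed the total edge weight, and add $L$ to the weight of every red edge. By colour coding [13], compute $O^*(2^{O(h)})$ colourings of the red edges with $h$ colours such that any $h$ red edges get distinct colours in at least one of them. For each colouring that uses all $h$ colours, build the following instance.

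- The $2N$ original vertices form one component. It consists of a directed cycle through all of them, plus a perfect matching directed from right to left. Thus every left vertex holds one source token and every right vertex holds one sink token.
- For a blue edge $uv$ with $u$ on the left, $\omega(u,v)$ is the weight of the edge.
- For a red edge $g=uv$ with $u$ on the left, create a vertex $z_g$. Let $\omega(u,z_g)$ be the increased weight of $g$, and let $\omega(z_g,v)=0$. For each colour, the vertices $z_g$ of that colour form one balanced component.
- All other weights are infinite.

Here $b=N$ and $c=h+1$. No arc of finite weight enters a left vertex or leaves a right vertex. Hence the extensions of finite weight correspond exactly to the perfect matchings that contain every colour.

Such a matching has weight less than $(h+1)L$ exactly when it has $h$ red edges. So the minimum over all colourings is less than $(h+1)L$ exactly when the desired matching exists. In that case it exceeds the desired optimum by $hL$. ∎

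I know of no algorithm with $\alpha<1$ for this matching problem when the weights are binary. Reducing the exponent of $b$ in Theorem 1(a) by any constant factor would give one.
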